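# Random walk penalized by its range on a percolation cluster: the Donsker–Varadhan limit and the exact wandering exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study simple random walk on the infinite cluster of supercritical bond percolation on $\mathbb Z^d$, weighted by $e^{-\nu|R_n|}$, where $R_n$ is its range. We prove the Donsker–Varadhan theorem on the cluster with an explicit constant, answering a question of Rau, and show that the range is asymptotically a Euclidean ball with radius of order $n^{1/(d+2)}$. On the full lattice the ball lies within distance $O(n^{1/(d+2)})$ of the starting point. We show that this confinement fails for every $d\ge3$ and every $p\in(p_c,1)$: the ball and the endpoint of the walk lie at distance $n^{d/(2d+4)+o(1)}$. The same exponent governs the fluctuations of the free energy.

## 1. Introduction

### 1.1 The model and previous results

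Fix $d\ge2$, $p\in(p_c(\mathbb Z^d),1)$ and $\nu>0$. Let $\mathbb Q$ be the law of Bernoulli($p$) bond percolation $\omega$, and let $\mathcal C$ be the infinite cluster. Put $\theta=\mathbb Q(0\in\mathcal C)$ and $\mathbb Q_0=\mathbb Q(\cdot\mid 0\in\mathcal C)$. Let $P_x$ be the law of discrete-time simple random walk $X$ on $\mathcal C$ started at $x$, and let $R_n=\{X_0,\dots,X_n\}$. Define
$$Z_n=E_0\big[e^{-\nu|R_n|}\big],\qquad d\mathbf P_n=Z_n^{-1}e^{-\nu|R_n|}\,dP_0,\qquad r=\lfloor n^{1/(d+2)}\rfloor .$$

On the full lattice ($p=1$), Donsker and Varadhan [DV] computed $\lim r^{-d}\log Z_n$. Under $\mathbf P_n$ the walk is confined to, and fills, a ball with radius of order $r$. This is due to Bolthausen [Bo] for $d=2$, and to Berestycki–Cerf [BC] and Ding–Fukushima–Sun–Xu [DFSX] for $d\ge3$. See [Sz, Po] for Brownian motion.

On the cluster, the best result we know of is that of Rau [Ra]: almost surely, $e^{-Cr^d}\le Z_n\le e^{-cr^d}$ for large $n$. He asked whether $r^{-d}\log Z_n$ converges, and how $Z_n$ behaves after averaging over $\omega$.

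A related model places a random potential on the range of a walk on $\mathbb Z^d$. It is well understood for $d=1$ [BHTW, Bou]; for higher dimensions see [BTW, TW]. In [BTW] it is suggested that the environment may determine the position of the ball. We know of no earlier determination of the distance to the ball for $d\ge3$ in either model.

### 1.2 Results

By the quenched invariance principle [SS, BB, MP], for almost every $\omega$ the rescaled walk converges to a Brownian motion with deterministic covariance $\sigma^2I$, where $\sigma>0$. Let $\lambda_*$ be the principal Dirichlet eigenvalue of $-\Delta$ in the ball of unit volume. Put $\kappa=\sigma^2\lambda_*/2$ and
$$\chi=\min_{v>0}\big(\nu\theta v+\kappa v^{-2/d}\big)=\frac{d+2}{2}\,(\nu\theta)^{\frac2{d+2}}\Big(\frac{\sigma^2\lambda_*}{d}\Big)^{\frac d{d+2}} .$$
Let $v_*$ be the unique minimizer, and let $B_*$ be the open Euclidean ball of volume $v_*$ centred at $0$. The *centre* $Y_n$ of the range is a point $y\in\mathbb Z^d$ minimizing $|R_n\,\triangle\,(\mathcal C\cap(y+rB_*))|$, with ties broken by a fixed rule.

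**Theorem 1 (limit and shape).** For $\mathbb Q_0$-almost every $\omega$,
$$\lim_{n\to\infty}n^{-d/(d+2)}\log Z_n=-\chi,$$
and
$$r^{-d}\,\big|R_n\,\triangle\,(\mathcal C\cap(Y_n+rB_*))\big|\to0\quad\text{in }\mathbf P_n\text{-probability.}\tag{1.1}$$
Along even $n$, the first limit also holds with $Z_n$ replaced by $E_0[e^{-\nu|R_n|};X_n=0]$.

The last quantity is the return probability of a lamplighter walk over $\mathcal C$ [Ra, §2.2].

Our main theorem locates the ball. Set
$$\xi=\frac{d}{2(d+2)},\qquad\text{so that } n^\xi\sim r^{d/2}.$$

**Theorem 2 (wandering exponent).** Let $\varepsilon>0$.

(a) For $d\ge2$, $\mathbb Q_0$-almost surely,
$$\mathbf P_n\Big(\max_{k\le n}|X_k|\le n^{\xi+\varepsilon},\ \ |X_n-Y_n|\le rn^{\varepsilon}\Big)\to1 .$$

(b) For $d\ge3$, $\ \mathbf P_n(|Y_n|\ge n^{\xi-\varepsilon})\to1$ in $\mathbb Q_0$-probability.

Thus for $d\ge3$, each of $|Y_n|$, $|X_n|$ and $\max_{k\le n}|X_k|$ equals $n^{\xi+o(1)}$ in probability. In dimension three, for example, deleting an arbitrarily small density of edges changes the exponent from $1/5$ to $3/10$. For $d=2$, part (a) and (1.1) give $\max_{k\le n}|X_k|=n^{1/4+o(1)}$. The maximal displacement therefore has exponent $\xi$ in every dimension $d\ge2$.

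**Theorem 3 (fluctuations).** We have $\operatorname{Var}_{\mathbb Q_0}(\log Z_n)\le n^{2\xi+o(1)}$ for $d\ge 2$, and $\operatorname{Var}_{\mathbb Q_0}(\log Z_n)=n^{2\xi+o(1)}$ for $d\ge3$.

Rau's second question has an elementary answer: averaging changes the exponent.

**Proposition 4.** For $d\ge2$ and large $n$, $\ e^{-Cn^{1/3}}\le\int Z_n\,d\mathbb Q_0\le e^{-cn^{1/3}}$.

### 1.3 Method

The free energy of a ball of radius $r$ should fluctuate by $r^{d/2}$ with its position, while travelling a distance $L$ costs about $L$. Balancing the two gives the exponent $\xi$. The difficulty is that for $d\ge3$, the scale $r^{d/2}$ is smaller than even the surface order $r^{d-1}$. We do not expand $\log Z_n$ to this precision. Instead we compare environments directly.

We represent $Z_n$ as a survival probability among random traps. Under the resulting Gibbs measure on traps, the principal eigenfunction is an almost-minimizer of a free boundary problem. The harmonic replacement argument of Alt and Caffarelli [AC], combined with large-scale regularity on the cluster [AD], then gives a nearly optimal gradient bound. (See [Fe] for related deterministic problems in periodic media.) It follows that one edge changes the local free energy by at most $n^{o(1)}$, which gives concentration.

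For the matching lower bound we close dead ends of the cluster into small loops. This slows the walk without adding sites. We combine this with a change-of-measure argument in the spirit of [Ch].

## 2. Preliminaries

### 2.1 Notation

We write $|x|$ for the sup norm, $\Lambda_x(s)=\{y\in\mathbb Z^d:|y-x|\le s\}$ and $\Lambda(s)=\Lambda_0(s)$. Lattice sets are identified with unions of unit cubes when compared with subsets of $\mathbb R^d$. Let
$$\ell=\big\lceil e^{\sqrt{\log n}}\,\big\rceil,\qquad D_x=\Lambda_x(r\ell),\qquad \Gamma=r\mathbb Z^d\cap\Lambda(2n).$$
Then $\ell=n^{o(1)}$, and $\ell^c/\log n\to\infty$ for every $c>0$.

Constants $c,C$ depend only on $d,p,\nu$ and on parameters declared fixed. Throughout, $n$ is large. Events have *overwhelming probability* if their complements have probability $O(n^{-k})$ for every $k$.

Let $\mu(x)$ be the degree of $x$ in $\omega$, and let $\bar\mu=\int\mu(0)1_{\{0\in\mathcal C\}}\,d\mathbb Q$. Write $P$ for the transition operator, and
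$$\langle f,g\rangle=\sum_x\mu(x)f(x)g(x),\qquad \|f\|^2=\langle f,f\rangle,\qquad \mathcal E(f)=\sum_{\{x,y\}\text{ open}}(f(x)-f(y))^2 .$$
Let $\mathcal E_{x,s}(f)$ be the part of the last sum over edges of $\mathcal C$ with an endpoint in $\Lambda_x(s)$. Let $\mathcal C^k$ be the set of sites joined by an open path to a site at distance $k$ from them.

For $z\in3\mathbb Z^d$, consider the square $z_0=z$, $z_1=z+\mathbf e_1$, $z_2=z+\mathbf e_1+\mathbf e_2$, $z_3=z+\mathbf e_2$. Its *switch* is the edge $z_3z_0$. The square is a *hook* if $z_0z_1$, $z_1z_2$, $z_2z_3$ are open and all other edges at $z_1,z_2,z_3$, except possibly the switch, are closed. The set of hooks does not depend on the state of any switch.

### 2.2 Good environments

Besides the invariance principle, we use the following results on percolation.

**(P1)** [Gr, Chapters 7–8] We have $\mathbb Q(0\in\mathcal C^k\setminus\mathcal C)\le Ce^{-ck}$. With positive probability, $0$ is joined to infinity inside a coordinate half-space with $0$ on its boundary.

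**(P2)** [AP, Theorem 1.1] The probability that $x$ and $y$ are connected, but by no open path of length at most $C|x-y|$, is at most $Ce^{-c|x-y|}$.

**(P3)** [DG, Theorem 1] Let $\mathsf p_t(x,y)$ be the transition kernel on $\mathcal C$ with generator $\Delta_\omega=\mu(P-I)$. Let $\bar{\mathsf p}_t$ be the centred Gaussian density with covariance $\bar\sigma^2tI$, where $\bar\sigma^2$ is the diffusivity of this process. There are random variables $T_x$ with a uniform stretched exponential tail such that, for $x,y\in\mathcal C$ and $t\ge\max(T_x,d|x-y|)$,
$$|\mathsf p_t(x,y)-\theta^{-1}\bar{\mathsf p}_t(x-y)|\le Ct^{-d/2-1/4}.\tag{2.1}$$
This process is $X$ run with holding times of mean $1/\mu(x)$. The environment seen from $X$ has ergodic invariant law proportional to $\mu(0)\,d\mathbb Q_0$, so the average holding time is $\theta/\bar\mu$. Hence $\bar\sigma^2=\sigma^2\bar\mu/\theta$.

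**(P4)** [AD, Theorem 2 and the gradient estimate following it] There is a random radius $\mathcal X$ with a stretched exponential tail and the following property. Let $\mathcal X\le s'\le s$, and let $h$ be harmonic on $\mathcal C$ in the ball of radius $s$ about $0$. Then the mean square gradient of $h$ along open edges of $\mathcal C$ in the ball of radius $s'$ is at most $C$ times that in the ball of radius $s$.

Fix a large constant $K=K(d,p)$. Let $\mathcal G_n$ be the event that there is a unique infinite cluster and that the following hold for all $x,y\in\Lambda(4n)$.

- **(G1)** $x\in\mathcal C^\ell$ if and only if $x\in\mathcal C$. If $x,y\in\mathcal C$, they are joined by an open path of length at most $K\max(\ell,|x-y|)$.
- **(G2)** The averages of $1_{\mathcal C}$ and $\mu1_{\mathcal C}$ over $\Lambda_x(\ell)$ are within $\ell^{-1/4}$ of $\theta$ and $\bar\mu$. The set $\mathcal C\cap\Lambda_x(\ell)$ contains at least $\ell^d/K$ hooks with closed switch.
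- **(G3)** If $x,y\in\mathcal C$, then (2.1) holds for $t\ge\max(\ell,d|x-y|)$.
- **(G4)** If $\ell\le s'\le s\le r$ and $Ph=h$ on $\mathcal C\cap\Lambda_x(s)$, then $(s')^{-d}\mathcal E_{x,s'}(h)\le K^2s^{-d}\mathcal E_{x,s}(h)$.

**Lemma 5.** The event $\mathcal G_n$ has overwhelming probability.

*Proof.* For (G2), by (P1) we may replace $\mathcal C$ by $\mathcal C^{\lceil\sqrt\ell\rceil}$. Each sum then splits into $O(\ell^{d/2})$ sums of order $\ell^{d/2}$ bounded i.i.d. terms, and Hoeffding's inequality applies. A given square is a hook in $\mathcal C$ with closed switch with positive probability, by half-space percolation from $z-\mathbf e_1$. This proves (G2), even on $\Lambda(5n)$.

The other properties follow from (P1)–(P4), stationarity and union bounds. In (G1), two points closer than $\ell$ are joined through a third point of $\mathcal C$ at distance between $\ell$ and $5\ell$ from both, which exists by (G2). In (G4), passing from balls to boxes changes only the constant. ∎

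In Sections 2–6, all statements about a fixed environment assume $\omega\in\mathcal G_n$, and the estimates are uniform over such $\omega$ unless they are stated as almost sure.

### 2.3 Traps and eigenvalues

For finite $A\subset\mathbb Z^d$, let $\lambda(A)$ be the minimum of $\mathcal E(f)/\|f\|^2$ over nonzero $f$ supported in $A\cap\mathcal C^\ell$. Set $\lambda(A)=1$ if that set is empty. We use $\mathcal C^\ell$ so that $\lambda(A)$ depends only on edges near $A$. By (G1) it can be replaced by $\mathcal C$ in good environments.

Put $\rho(A)=1-\lambda(A)\in[0,1)$. This is the norm of $P$ killed outside $A\cap\mathcal C^\ell$, and it increases with $A$. A *ground state* of $A$ is a nonnegative minimizer with $\|f\|=1$. It satisfies $Pf=\rho(A)f$ on $A\cap\mathcal C^\ell$.

Under a new probability $\mathbb P$, with expectation $\mathbb E$, let $V\subset\mathbb Z^d$ contain each site independently with probability $e^{-\nu}$. Sites outside $V$ are *traps*. Then
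$$Z_t(y):=E_y[e^{-\nu|R_t|}]=\mathbb E\,P_y(R_t\subset V).$$
We extend $\mathbf P_n$ to the measure $(\mathbb P\otimes P_0)(\,\cdot\mid R_n\subset V)$, whose path marginal is the original $\mathbf P_n$. Define
$$V_n=V\cap\Lambda(n),\qquad W_t(S)=\mathbb E\big[\rho(V\cap S)^t\big],\qquad H_x=\log W_n(D_x).$$
The local free energies $H_x$ form a stationary field under $\mathbb Q$, and $H_x$ depends only on edges in $\Lambda_x(2r\ell)$.

**Lemma 6.** Let $A\subset\Lambda(n)$. In (d) and (e), let $f$ be a ground state of $A$.

(a) $P_y(R_t\subset A)\le n^C\rho(A)^t$ for $y\in\mathcal C$ and $t\ge0$.

(b) If $x\in\Lambda(2n)$, $\ell\le s\le n$ and $y\in\mathcal C\cap\Lambda_x(s)$, then $W_t(\Lambda_x(s))\le e^{Cs}Z_t(y)$ for all $t\ge0$.

(c) $H_0\ge-C_0r^d$ for a constant $C_0$.

(d) If $\lambda(A)\le Mr^{-2}$ with $M$ fixed, then $f^2\le Cr^{-d}$.

(e) If $\lambda(A\setminus S)\ge\lambda(A)+4r^{-2}$, then $\|fe^{\operatorname{dist}(\cdot,S)/r}\|\le2$.

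*Proof.* (a) This follows from Cauchy–Schwarz and $\|1_A\|\le n^C$.

(b) The case $t=0$ is trivial. For $t\ge1$, evaluating the eigenvalue equation at a maximum of a ground state gives $\rho(S)^t\le\sum_{z\in S\cap\mathcal C}P_z(R_t\subset S)$ for $S\subset\Lambda_x(s)$. Hence $W_t(\Lambda_x(s))\le\sum_{z\in\mathcal C\cap\Lambda_x(s)}Z_t(z)$. Following an open path of length $k\le2Ks$ from $y$ to $z$ gives $Z_t(y)\ge Z_{t+k}(y)\ge(e^{-\nu}/2d)^kZ_t(z)$.

(c) The test function $(r-|\cdot|)_+1_{\mathcal C}$ gives $\lambda(\Lambda(r))\le Cr^{-2}$. Also $\mathbb P(\Lambda(r)\subset V)\ge e^{-Cr^d}$.

(d) We have $\Delta_\omega f\ge-2d\lambda(A)f$ on all of $\mathcal C$. Therefore
$$f(x)\le e^{2d\lambda(A)t}\sum_y\mathsf p_t(x,y)f(y)\le e^{2d\lambda(A)t}\,\mathsf p_{2t}(x,x)^{1/2}.$$
Take $t=r^2$ and use (G3).

(e) This is Agmon's argument. Let $G=e^{\operatorname{dist}(\cdot,S)/r}$ and $g=G-1$. The eigenvalue equation gives
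$$\mathcal E(fg)-\lambda(A)\|fg\|^2=\sum_{\{x,y\}\text{ open}}f(x)f(y)(G(x)-G(y))^2 .$$
Since $(G(x)-G(y))^2\le2r^{-2}G(x)G(y)$ for neighbours, the right side is at most $r^{-2}\|fG\|^2$. Since $fg$ vanishes on $S$, the left side is at least $4r^{-2}\|fg\|^2$. So $2\|fg\|\le\|fG\|\le\|fg\|+1$, and the claim follows. ∎

### 2.4 Clear cells

Partition $\mathbb Z^d$ into *cells*, which are translates of $\Lambda(\ell)$. For $A\subset\Lambda(n)$, a cell $\square$ is *clear* if $\emptyset\ne\square\cap\mathcal C\subset A$. Let $U(A)$ be the union of the clear cells. This is a simple coarse-graining in the spirit of [Sz].

For $f\ge0$ supported in $A\cap\mathcal C$, let $\bar f:\mathbb Z^d\to[0,\infty)$ equal $\min_{\square\cap\mathcal C}f$ on each clear cell $\square$, and $0$ elsewhere.

**Lemma 7.** (a) $\|(f-\bar f)1_{\mathcal C}\|^2\le C\ell^{d+1}\mathcal E(f)$. In particular,
$$\|f1_{U(A)^c}\|^2\le C\ell^{d+1}\mathcal E(f),\qquad \lambda(A\setminus U(A))\ge c\ell^{-d-1}.$$

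(b) Uniformly in $k\ge0$,
$$\mathbb P(V_n\text{ has at least }k\text{ clear cells})\le\exp\big(-(\nu\theta-o(1))\,k\,|\Lambda(\ell)|\big).$$

*Proof.* (a) On every cell meeting $A\cap\mathcal C$, clear or not, $\bar f=\min_{\square\cap\mathcal C}f$. If $z$ is the centre of such a cell, (G1) and Cauchy–Schwarz give $(f-\bar f)^2\le C\ell\,\mathcal E_{z,C\ell}(f)$ on $\square\cap\mathcal C$. Sum over sites and cells.

(b) There are at most $n^{Ck}$ choices of $k$ cells. By (G2), each cell is clear with probability at most $e^{-(\nu\theta-o(1))|\Lambda(\ell)|}$, independently of the others. Finally, $\log n=o(\ell^d)$. ∎

## 3. A sharp Faber–Krahn inequality on the cluster

We use the quantitative Faber–Krahn inequality [BDV]. If $\Omega\subset\mathbb R^d$ is open with finite measure and principal Dirichlet eigenvalue $\lambda_1(\Omega)$, then
$$|\Omega|^{2/d}\lambda_1(\Omega)-\lambda_*\ge c\,\inf_B\big(|\Omega\triangle B|/|\Omega|\big)^2,\tag{3.1}$$
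where $B$ ranges over balls of volume $|\Omega|$.

**Proposition 8.** Let $n\to\infty$ along a subsequence, with $\omega_n\in\mathcal G_n$ and $A_n\subset\Lambda(n)$. Suppose that $r^2\lambda(A_n)\to a<\infty$ and $r^{-d}|U(A_n)|\to v<\infty$. Then $av^{2/d}\ge\kappa$. If equality holds, there are Euclidean balls $B_n$ of volume $vr^d$ with $|U(A_n)\triangle B_n|=o(r^d)$.

*Proof.* Let $f$ be a ground state of $A_n$. Extend $\bar f$ to $\mathbb R^d$, constant on unit cubes, and put $u_n(y)=(\bar\mu r^d)^{1/2}\bar f(ry)$. This function vanishes outside $U_n=r^{-1}U(A_n)$. By Lemma 7(a) and (G2), $\|u_n\|_{L^2}\to1$.

*Step 1: passing to the continuum.* Fix $t>0$ and let $T=2tr^2/\bar\sigma^2$. Define a seminorm by
$$N(g)^2=\tfrac12\sum_{x,y\in\mathcal C}\mathsf p_T(x,y)(g(x)-g(y))^2 .$$
By the spectral theorem, $N(g)^2\le T\mathcal E(g)$ and $N(g)^2\le\sum_{\mathcal C}g^2$. Apply the first bound to $f$ and the second to $f-\bar f$. This gives
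$$N(\bar f)^2\le\frac{2ta}{\bar\sigma^2}+o(1)=\frac\theta{\bar\mu}\cdot\frac{2ta}{\sigma^2}+o(1).$$

Let $G_t$ be the kernel of $e^{t\Delta}$ on $\mathbb R^d$, and fix $b<\infty$. In $N(\bar f)^2$, keep only pairs of cells within distance $br+1$ of each other, at least one of which is clear. On such pairs (G3) gives
$$\mathsf p_T(x,y)=(1+o(1))\,\theta^{-1}r^{-d}G_t((x-y)/r).$$
The right side varies by a factor $1+o(1)$ on each pair of cells. Since $\mathcal C$ has density $\theta+o(1)$ in each cell,
$$N(\bar f)^2\ge(1-o(1))\,\frac\theta{\bar\mu}\cdot\frac12\iint_{|x-y|\le b}G_t(x-y)(u_n(x)-u_n(y))^2\,dx\,dy .$$
The omitted part of the integral tends to $0$ as $b\to\infty$, uniformly in $n$. Hence, for every $t>0$,
$$\limsup_n\ t^{-1}\big(u_n,(1-e^{t\Delta})u_n\big)_{L^2}\le2a/\sigma^2 .\tag{3.2}$$

*Step 2: smoothing.* By diagonalization, (3.2) also holds along some sequence $t=t_n\to0$. Let $\tilde u_n=e^{t_n\Delta/2}u_n$. Plancherel's theorem and the inequalities $se^{-s}\le1-e^{-s}$ and $(1-e^{-s/2})^2\le1-e^{-s}$ give
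$$\|\nabla\tilde u_n\|_{L^2}^2\le2a/\sigma^2+o(1),\qquad\|\tilde u_n-u_n\|_{L^2}^2\le Ct_n .$$
Put $\psi_n=(\tilde u_n-t_n^{1/4})_+$ and $\Omega_n=\{\psi_n>0\}$. The set $\Omega_n$ is bounded and open, and $\psi_n\in H^1_0(\Omega_n)$. Moreover,
$$|\Omega_n\setminus U_n|\le Ct_n^{1/2},\qquad\|\psi_n-u_n\|_{L^2}\le Ct_n^{1/2}+t_n^{1/4}|U_n|^{1/2}\to0 .$$
So $|\Omega_n|\le v+o(1)$ and $\lambda_1(\Omega_n)\le2a/\sigma^2+o(1)$. Now (3.1) gives $av^{2/d}\ge\kappa$.

If equality holds, then $|\Omega_n|\to v$, and so $|\Omega_n\triangle U_n|\to0$. The left side of (3.1) also tends to $0$, which provides the balls. ∎

By passing to subsequences, we obtain for each fixed $v>0$, uniformly in $A\subset\Lambda(n)$,
$$|U(A)|\le vr^d\quad\Longrightarrow\quad r^2\lambda(A)\ge\kappa v^{-2/d}-o(1).\tag{3.3}$$

## 4. The limit, the shape and localization

For $x\in\Gamma$, let $\mathcal L_x$ be the event that
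$$\lambda(V_n)\le\chi r^{-2},\qquad\rho(V_n)^n\le2\rho(V\cap D_x)^n,\qquad Y_n\in D_x,\qquad R_n\cap D_x\ne\emptyset .$$
By Lemma 6(a),
$$\mathbf P_n(\mathcal L_x)\le n^Ce^{H_x}/Z_n.\tag{4.1}$$

**Proposition 9.** Let $n\to\infty$ along a subsequence, with $\omega_n\in\mathcal G_n\cap\{0\in\mathcal C\}$. Then $\log Z_n\le-(\chi-o(1))r^d$. If also
$$\log Z_n\ge-(\chi+o(1))r^d,\tag{4.2}$$
then (1.1) holds and $\mathbf P_n(\bigcup_{x\in\Gamma}\mathcal L_x)\to1$.

*Proof. The upper bound.* Write $U=U(V_n)$ and $J=\nu\theta r^{-d}|U|+r^2\lambda(V_n)$. For each fixed $\delta\in(0,1)$, Lemma 7(b) gives $\mathbb Ee^{(1-\delta)\nu\theta|U|}\le2$. Together with Lemma 6(a), this shows that for every event $\mathcal A$ depending only on $V$,
$$Z_n\mathbf P_n(\mathcal A)\le n^C\exp\Big(-(1-\delta)r^d\inf_{\mathcal A}J\Big).\tag{4.3}$$
By Proposition 8, $\inf J\ge\chi-o(1)$. This proves the upper bound, for every value of $\nu$.

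*The shape.* Assume (4.2), and fix a small $\eta>0$. Let $\mathcal B$ be the event that $\lambda(V_n)\le\chi r^{-2}$ and $|U\triangle B|\le\eta r^d$ for some ball $B=y+rB_*$ with $y\in\mathbb Z^d$.

Along any sequence of configurations with $J\to\chi$, Proposition 8 forces $r^{-d}|U|\to v_*$ and $r^2\lambda(V_n)\to\kappa v_*^{-2/d}<\chi$. Its equality case then shows that $\mathcal B$ eventually holds. Hence $\liminf_n\inf_{\mathcal B^c}J>\chi$, and (4.3) gives $\mathbf P_n(\mathcal B)\to1$.

Under $\mathbf P_n$, given the path, the sites outside $R_n$ belong to $V$ independently with probability $e^{-\nu}$. So with probability at least $1-n^Ce^{-\nu\ell}$, no clear cell contains $\ell$ sites of $\mathcal C\setminus R_n$. On $\mathcal B$ this gives $|(\mathcal C\cap B)\setminus R_n|\le2\eta r^d$.

Next regard $\chi$ and $Z_n$ as functions of $\nu$. Since $\chi'(\nu)=\theta v_*$, for small fixed $h>0$ we have
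$$\mathbf P_n\big(|R_n|\ge(\theta v_*+\eta)r^d\big)\le e^{-h(\theta v_*+\eta)r^d}\,\frac{Z_n(\nu-h)}{Z_n(\nu)}\to0 .$$
By (G2), $|\mathcal C\cap B|=(\theta v_*+o(1))r^d$. Thus $|R_n\triangle(\mathcal C\cap B)|\le6\eta r^d$ with probability tending to one. By definition of $Y_n$, the same bound holds for the ball $Y_n+rB_*$. This proves (1.1).

*Localization.* Work on the events above. For small $\eta$, both balls contain more than half of $R_n$, so they intersect. Let $x\in\Gamma$ be closest to the centre of $B$. Then $Y_n\in D_x$ and $R_n\cap D_x\ne\emptyset$.

Choose $C$ so that $S=\Lambda_x(Cr)$ contains every cell meeting $B$. Then $|U(V_n\setminus S)|\le\eta r^d$. For small $\eta$, (3.3) gives $\lambda(V_n\setminus S)\ge(\chi+4)r^{-2}$. By Lemma 6(e), a ground state $f$ of $V_n$ satisfies $\|f1_{D_x^c}\|\le Ce^{-\ell}$. Hence
$$\rho(V\cap D_x)\ge\langle f1_{D_x},P(f1_{D_x})\rangle\ge\rho(V_n)-Ce^{-\ell}.$$
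Since $ne^{-\ell}\to0$, the event $\mathcal L_x$ holds. ∎

**Lemma 10.** Let $a_*=\kappa v_*^{-2/d}$ and $A=\mathcal C\cap rB_*$. Then $\mathbb Q$-almost surely,
$$e^{H_0}\ge e^{-\nu|A|}\rho(A)^n\ge e^{-(\chi+o(1))r^d}.$$

*Proof.* The first inequality comes from the event $A\subset V$. Since $|A|=(\theta v_*+o(1))r^d$, for the second it suffices to show $\liminf\rho(A)^{r^2}\ge e^{-a_*}$.

For $x\in\mathcal C$, let $\delta_r(x)$ be the Prokhorov distance between the $P_x$-law of the interpolated path $((X_{r^2t}-x)/r)_{t\le1}$ and its Brownian limit. By the invariance principle, $\delta_r(x)\to0$. Apply the spatial ergodic theorem to $1_{\mathcal C}\sup_{r\ge r_0}\delta_r$ and let $r_0\to\infty$. This gives $\sum_{x\in A}\delta_r(x)=o(r^d)$.

Let $\varphi\ge0$ be a principal Dirichlet eigenfunction of $B_*$, extended by zero, and put $g=\varphi(\cdot/r)1_{\mathcal C}$. If $x_r/r\to y$ and $\delta_r(x_r)\to0$, the portmanteau theorem gives
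$$\liminf E_{x_r}\big[g(X_{r^2});R_{r^2}\subset A\big]\ge e^{-a_*}\varphi(y).$$
By compactness, the expectation started from $x$ is at least $e^{-a_*}g(x)-o(1)$, uniformly over all but $o(r^d)$ sites $x\in A$. Multiply by $\mu(x)g(x)$ and sum. Since $\|g\|^2\ge cr^d$, we obtain $\rho(A)^{r^2}\ge e^{-a_*}-o(1)$. ∎

**Proof of Theorem 1.** Almost surely $\mathcal G_n$ holds for all large $n$. By Lemma 6(b), $\log Z_n\ge H_0-Cr\ell$. So Lemma 10 gives (4.2), and Proposition 9 gives the limit and (1.1).

For the last assertion only a lower bound is needed. Let $n$ be even and $A=\mathcal C\cap rB_*$. Taking the trace of the $n$th power of the killed operator, we find $z\in A$ with $P_z(R_n\subset A,\,X_n=z)\ge\rho(A)^n/|A|$. By the spectral theorem, this probability is nonincreasing along even times. Let the walk follow an open path of length $k\le Cr$ to $z$, make a loop of length $n-2k$ in $A$, and return along the same path. These trajectories have total weight at least $e^{-Cr}e^{-\nu|A|}\rho(A)^n/|A|$. Apply Lemma 10. ∎

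## 5. Concentration of the free energy

**Proposition 11.** There are deterministic numbers $m_n$ such that, for each fixed $\varepsilon>0$, with overwhelming $\mathbb Q_0$-probability,
$$\max_{x\in\Gamma}H_x\le m_n+n^{\xi+\varepsilon},\qquad\log Z_n\ge m_n-n^{\xi+\varepsilon}.\tag{5.1}$$

We start with an almost-minimality property of typical trap configurations.

**Lemma 12.** Let $A$ be a random subset of $\Lambda(n)$ with independent sites, and let $\pi$ be its law reweighted by $\rho(A)^n$. Suppose each site of a deterministic set $S$ belongs to $A$ with probability at least $e^{-\ell}$. Then
$$\mathbb E\rho(A\cup S)^n\le e^{\ell|S|}\,\mathbb E\rho(A)^n,\qquad\pi\Big(\lambda(A)-\lambda(A\cup S)>\frac{2\ell|S|}n\Big)\le e^{-\ell|S|}.$$

*Proof.* The set $A\cup S$ has the law of $A$ conditioned on $S\subset A$. This gives the first inequality. On the event in the second, $\rho(A)^n\le e^{-2\ell|S|}\rho(A\cup S)^n$. Take expectations and use the first inequality. ∎

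To avoid regularity questions at the boundary of $D_0$, we soften that boundary. Let $D^+=\Lambda(3r\ell)$. Let $\tilde V\subset D^+$ contain each site of $D_0$ with probability $e^{-\nu}$ and each site of $D^+\setminus D_0$ with probability $e^{-\ell}$, independently. Define
$$F(\omega)=\max\big\{-n,\ \log\mathbb E\rho(\tilde V)^n\big\}.$$
Then $F\in[-n,0]$, $F\ge H_0$, and $F$ depends only on edges in $\Lambda(4r\ell)$. On $\mathcal G_n$, Lemma 6(c) and monotonicity give
$$-C_0r^d\le F=\log\mathbb E\rho(\tilde V)^n\le\log W_n(D^+).\tag{5.2}$$
In the rest of this section, $\pi$ is the law of $\tilde V$ reweighted by $\rho(\tilde V)^n$.

**Lemma 13 (gradient bound).** With $\pi$-probability $1-o(1)$, we have $\lambda(\tilde V)\le Cr^{-2}$, and a ground state $f$ of $\tilde V$ satisfies:

1. $f^2\le Cr^{-d}$;
2. $f\le2e^{-\ell}$ outside $\Lambda(2r\ell)$;
3. $(f(x)-f(y))^2\le\ell^C/n$ for every open edge $\{x,y\}$.

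*Proof.* Write $\lambda=\lambda(\tilde V)$. By (5.2), $\pi(\lambda>(C_0+1)r^{-2})\le e^{-r^d}$. So (1) follows from Lemma 6(d). Again by (5.2),
$$\pi\big(|\tilde V\setminus D_0|\ge r^d\ell^{-1/2}\big)\le e^{C_0r^d}\big(|D^+|e^{-\ell}\big)^{r^d\ell^{-1/2}}\to0 .$$
Outside this event, (G2) gives $|U(\tilde V\setminus D_0)|=o(r^d)$. Then (3.3) and Lemma 6(e), with $S=D_0$, give (2).

By Lemma 12 and a union bound, we may also assume that
$$\lambda-\lambda(\tilde V\cup\Lambda_x(s))\le C\ell s^d/n\qquad\text{for all }x\in\Lambda(2r\ell),\ \ell\le s\le r.\tag{5.3}$$
Fix such $x$ and $s$. Let $h$ be harmonic on $\mathcal C\cap\Lambda_x(s)$ and equal to $f$ elsewhere. By (1), $\|h\|^2\ge1-C(s/r)^d$. Also $h$ is supported in $\tilde V\cup\Lambda_x(s)$. By orthogonality and (5.3),
$$\mathcal E(f-h)=\mathcal E(f)-\mathcal E(h)\le\lambda-\lambda(\tilde V\cup\Lambda_x(s))\,\|h\|^2\le C\ell s^d/n .\tag{5.4}$$

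Put $\Phi(s)=(ns^{-d}\mathcal E_{x,s}(f))^{1/2}$, so that $\Phi(r)\le C$. Combining $\mathcal E_{x,s}(h)\le\mathcal E_{x,s}(f)$, (G4) and (5.4) gives
$$\Phi(s')\le K\Phi(s)+C\ell^{(d+1)/2},\qquad s'=\max(\ell,s/\ell).$$
Starting from $s=r$, this iteration reaches $\ell$ in at most $\log r/\log\ell\le\log\ell$ steps. Since $K^{\log\ell}=\ell^{\log K}$, we get $\Phi(\ell)\le\ell^C$. This proves (3) for edges with an endpoint in $\Lambda(2r\ell)$. For the other edges it follows from (2). ∎

**Lemma 14.** If $\omega,\omega'\in\mathcal G_n$ differ in one edge, then $|F(\omega)-F(\omega')|\le\ell^C$.

*Proof.* Let the edge be $e=\{x,y\}$. We may assume that it lies in $\Lambda(4r\ell)$. Primes denote quantities computed in $\omega'$. Let $S$ be the set of sites of $D^+$ within distance $\ell$ of $x$ or $y$. We claim that whenever $\tilde V$ satisfies the conclusions of Lemma 13 in $\omega$,
$$\lambda'(\tilde V\cup S)\le\lambda(\tilde V)+\ell^C/n.\tag{5.5}$$
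Let $f$ be the ground state in that lemma. There are three cases.

*The edge is open in $\omega$.* Then $\mathcal C\setminus\mathcal C'$ is empty or is the finite $\omega'$-cluster of an endpoint of $e$. By (G1) it has at most $C\ell^d$ sites. The test function $f1_{\mathcal C'}$ has energy at most $\lambda(\tilde V)$. By (1), its squared norm is at least $1-C\ell^dr^{-d}$. Since $\lambda(\tilde V)\le Cr^{-2}$, this gives (5.5).

*The edge is closed in $\omega$, and both or neither of its endpoints lie in $\mathcal C$.* Use $f$ itself. Its norm does not decrease. Its energy increases by $(f(x)-f(y))^2$. This is zero if neither endpoint is in $\mathcal C$, and is at most $\ell^C/n$ otherwise, by (G1) and (3).

*The edge is closed in $\omega$, with $x\in\mathcal C$ and $y\notin\mathcal C$.* If $x\in\Lambda(2r\ell)$, the finite $\omega$-cluster of $y$ lies in $S$. Extend $f$ by the constant $f(x)$ on that cluster. The energy is unchanged and the norm does not decrease. If $x\notin\Lambda(2r\ell)$, use $f$ itself and (2).

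This proves (5.5). By Lemma 12 in $\omega'$, followed by (5.5) and Lemma 13 in $\omega$,
$$e^{F(\omega')}\ge e^{-\ell|S|}\,\mathbb E\rho'(\tilde V\cup S)^n\ge\tfrac12e^{-\ell|S|-2\ell^C}e^{F(\omega)}.$$
Now exchange $\omega$ and $\omega'$. ∎

**Proof of Proposition 11.** Let $m_n=\int F\,d\mathbb Q$. Reveal the $O((r\ell)^d)$ edges on which $F$ depends one at a time, and let $M_i$ be the resulting martingale differences. Let $\omega^{(i)}$ be $\omega$ with its $i$th edge resampled. For fixed $k\ge2$, Jensen's inequality and Lemmas 5 and 14 give
$$\|M_i\|_{L^k}\le\|F(\omega)-F(\omega^{(i)})\|_{L^k}\le\ell^C+n\,(2\mathbb Q(\mathcal G_n^c))^{1/k}\le2\ell^C .$$
By the inequalities of Burkholder and Minkowski, $\|F-m_n\|_{L^k}\le C_k(r\ell)^{d/2}\ell^C=n^{\xi+o(1)}$.

Hence $|F-m_n|\le\frac12n^{\xi+\varepsilon}$ with overwhelming probability, simultaneously for all translates of $F$ by points of $\Gamma$. The first inequality in (5.1) follows from $H_0\le F$. The second follows from (5.2) and Lemma 6(b), which give $\log Z_n\ge F-Cr\ell$, together with $r\le n^\xi$. ∎

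For $0<\varepsilon<\xi$, let $\mathcal G_n^\varepsilon$ be the event that $\mathcal G_n$ holds, $0\in\mathcal C$, and (5.1) holds. Since $n^{\xi+\varepsilon}=o(r^d)$, Lemma 10 and (5.1) imply $m_n\ge-(\chi+o(1))r^d$. Thus (4.2) holds uniformly on $\mathcal G_n^\varepsilon$, and Proposition 9 gives
$$\mathbf P_n\Big(\bigcup_{x\in\Gamma}\mathcal L_x\Big)\to1\quad\text{uniformly on }\mathcal G_n^\varepsilon.\tag{5.6}$$

By (4.1), (5.1) and (5.6), we have $|\log Z_n-m_n|\le2n^{\xi+\varepsilon}$ on $\mathcal G_n^\varepsilon$. Since $|\log Z_n|\le\nu(n+1)$ always, this proves the upper bound in Theorem 3.

## 6. The cost of travel

Let $w=\lceil\ell^{d-1/4}\rceil$. By Lemma 7(b),
$$\mathbb P\big(V_n\text{ has more than }L/(20w)\text{ clear cells}\big)\le e^{-cL\ell^{1/4}}.\tag{6.1}$$

**Lemma 15.** Let $A\subset\Lambda(n)$ satisfy $\lambda(A)\le\chi r^{-2}$. Let $L\ge r\ell^2$, $x\in\Gamma$ and $y\in\mathcal C$. Suppose that at most $L/(20w)$ clear cells of $A$ are contained in $\Lambda_y(L)\setminus D_x$. Then for $t\le n$,
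$$P_y\big(R_t\subset A,\ R_t\not\subset\Lambda_y(L)\big)\le\rho(A)^t\,e^{-L/(10w)}.$$

*Proof.* Consider the spheres $\{z:|z-y|=3wj\}$ for $1\le j\le L/(3w)-1$. Call a sphere *free* if its distance from $U(A)$ exceeds $w$. A cell has diameter $2\ell<w$. So it is within distance $w$ of at most one sphere, and in that case it lies in $\Lambda_y(L)$. The cells meeting $D_x$ together affect $O(r\ell/w)=o(L/w)$ spheres. We can therefore select $k=\lceil L/(10w)\rceil$ free spheres.

Let $z\in\mathcal C$ lie on a free sphere, and let $T$ be the first time at which $|X_T-z|=w$. Up to time $T$, the walk from $z$ avoids $U(A)$. The Carne–Varopoulos bound [Ca] gives $P_z(X_u=z')\le Ce^{-|z-z'|^2/(2u)}$. Together with Lemmas 6(a) and 7(a), this yields
$$P_z(T=u,\ R_u\subset A)\le n^C\min\big\{e^{-w^2/(2u)},\,e^{-cu\ell^{-d-1}}\big\}\le n^C\rho(A)^ue^{-c\ell^{1/4}}.\tag{6.2}$$
For the second inequality, bound the minimum by the geometric mean. Then use $\lambda(A)=o(\ell^{-d-1})$ and
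$$w^2/u+u\ell^{-d-1}\ge2w\ell^{-(d+1)/2}\ge2\ell^{1/4}.$$

A path leaving $\Lambda_y(L)$ hits each selected sphere, and then moves a distance $w$ from its hitting point before it reaches the next sphere. There are at most $(n+1)^{2k}$ choices for these $2k$ times. Fix them and apply the Markov property. Use (6.2) on the $k$ marked time intervals and Lemma 6(a) on the other $k+1$ intervals. The total probability is at most $\rho(A)^tn^{Ck}e^{-ck\ell^{1/4}}\le\rho(A)^te^{-k}$. ∎

**Proof of Theorem 2(a).** Fix a small $\varepsilon>0$. Almost surely $\mathcal G_n^\varepsilon$ holds for large $n$, and we work on this event. By (5.6), it suffices to bound the probability of failure on each $\mathcal L_x$ and sum over the at most $n^C$ points $x\in\Gamma$. On $\mathcal L_x$ we have $\rho(V_n)^t\le2\rho(V\cap D_x)^t$ for all $t\le n$.

*Maximal displacement.* Let $L=n^{\xi+2\varepsilon}$. Let $\mathcal M_x$ be the event that more than $L/(20w)$ clear cells of $V_n$ lie in $\Lambda(L)\setminus D_x$. It is independent of $V\cap D_x$. Use Lemma 6(a) and (6.1) on $\mathcal M_x$, and Lemma 15 on its complement:
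$$\mathbf P_n\big(\mathcal L_x,\ R_n\not\subset\Lambda(L)\big)\le\frac{e^{H_x}}{Z_n}\Big(n^Ce^{-cL\ell^{1/4}}+2e^{-L/(10w)}\Big).$$
By (5.1), $H_x-\log Z_n\le2n^{\xi+\varepsilon}=o(L/w)$. So the sum over $x$ tends to zero.

*The endpoint.* Now let $L=rn^\varepsilon$. For $s\in\{r\ell,2L\}$, let $\tau$ be the entrance time of $\Lambda_x(s)$. With the convention $R_{-1}=\emptyset$, put
$$\Sigma_s=E_0\big[e^{-\nu|R_{\tau-1}|}\,W_{n-\tau}(D_x);\ \tau\le n\big].$$
Lemma 6(b) gives $W_{n-\tau}(D_x)\le e^{Cs}Z_{n-\tau}(X_\tau)$. Since $|R_n|\le|R_{\tau-1}|+|\{X_\tau,\dots,X_n\}|$, the Markov property yields
$$\Sigma_s\le e^{Cs}Z_n .$$

Let $\mathcal M'_x$ be the event that more than $L/(20w)$ clear cells of $V_n$ lie in $\Lambda_x(2L)\setminus D_x$. On $\mathcal L_x$, the walk enters both $\Lambda_x(2L)$ and $D_x$ by time $n$.

First apply the Markov property at the entrance time of $\Lambda_x(2L)$, followed by Lemma 6(a). The earlier part of the path, the event $\mathcal M'_x$ and the quantity $\rho(V\cap D_x)$ involve $V$ on three disjoint sets. Therefore
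$$\mathbf P_n(\mathcal L_x\cap\mathcal M'_x)\le n^C\,\mathbb P(\mathcal M_x')\,\Sigma_{2L}/Z_n\le n^Ce^{CL-cL\ell^{1/4}}.$$
Next apply the Markov property at the entrance time of $D_x$, followed by Lemma 15:
$$\mathbf P_n\big(\mathcal L_x\setminus\mathcal M_x',\ X_n\notin\Lambda_x(2L)\big)\le2e^{-L/(10w)}\,\Sigma_{r\ell}/Z_n\le2e^{Cr\ell-L/(10w)}.$$
Both bounds tend to zero after summing over $x$. Since $Y_n\in D_x$ on $\mathcal L_x$, we get $|X_n-Y_n|\le3rn^\varepsilon$ with probability tending to one. As $\varepsilon$ is arbitrary, this proves (a). ∎

## 7. Lower bounds on fluctuations and distance

Put $\gamma=n^\xi\ell^{-d}=n^{\xi-o(1)}$. The next proposition says that the upper tail of $H_0$ cannot drop much over an interval of length $\gamma$.

**Proposition 16.** For each fixed integer $k\ge2$, all large $n$ and all $t\in\mathbb R$,
$$\mathbb Q(H_0\ge t)\le\mathbb Q(\mathcal G_n^c)+C_k\,\mathbb Q(H_0\ge t+\gamma)^{1-1/k}.$$

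*Proof.* Let $\delta=|D_0|^{-1/2}$. Let $\mathcal H$ be the set of hooks contained in $D_0$ whose switch is closed. Form $\mathcal S\subset\mathcal H$ by selecting each element independently with probability $\delta$. Let $\omega'$ be obtained from $\omega$ by opening the selected switches. This does not change the vertex set of any cluster. We claim that
$$\text{for every }\omega\in\mathcal G_n,\quad H_0(\omega')\ge H_0(\omega)+\gamma\ \text{ with probability at least }1/2.\tag{7.1}$$

*Step 1: typical traps.* Fix $\omega\in\mathcal G_n$. Let $A=V\cap D_0$ and $\lambda=\lambda(A)$, and let $\pi$ be the law of $A$ reweighted by $\rho(A)^n$. With $\pi$-probability $1-o(1)$,
$$|U(A)|\le Cr^d,\qquad cr^{-2}\le\lambda\le Cr^{-2},\qquad\lambda-\lambda(A\cup\{y\})\le2\ell/n\quad\text{for all }y\in D_0 .$$
The upper bounds on $|U(A)|$ and $\lambda$ follow from Lemmas 6(c) and 7(b). The lower bound on $\lambda$ follows from (3.3), and the last bound from Lemma 12.

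Fix such a set $A$, with ground state $f$. For $z\in\mathcal H$, put
$$\alpha_z=(f(z_0)-f(z_3))^2,\qquad\beta_z=f(z_0)^2+f(z_3)^2 .$$
These are the changes in $\mathcal E(f)$ and $\|f\|^2$ caused by opening the switch. Both vanish for hooks outside $\mathcal C$. Using $f$ as a test function in $\omega'$ gives
$$\lambda'(A)\le\frac{\lambda+\sum_{z\in\mathcal S}\alpha_z}{1+\sum_{z\in\mathcal S}\beta_z}.\tag{7.2}$$

*Step 2: the gain in mass.* By (G2), every clear cell contains at least $\ell^d/K$ hooks of $\mathcal H$ lying in $\mathcal C$. Hence, by Lemma 7(a), there is a constant $c_0\in(0,1)$ with
$$\sum_{z\in\mathcal H}\beta_z\ge c\sum_x\bar f(x)^2\ge c_0 .$$
By Lemma 6(d), $\beta_z\le Cr^{-d}$ for every $z$.

*Step 3: the cost in energy.* We show that $\sum_{z\in\mathcal H}\alpha_z=o(\lambda)$.

First consider a hook contained in $A\cap\mathcal C$. The eigenvalue equations at $z_3,z_2,z_1$ give
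$$f(z_i)-f(z_{i-1})=\lambda\sum_{j=i}^3\mu(z_j)f(z_j),\qquad i=1,2,3 .$$
All such hooks together therefore contribute $O(\lambda^2)$.

Next let $y\in(D_0\cap\mathcal C)\setminus A$ be a trap, and let $b=Pf(y)$. The function $f+b1_{\{y\}}$ has energy $\lambda-\mu(y)b^2$ and norm at least $1$. By Step 1, $\mu(y)b^2\le2\ell/n$. So $f\le C\sqrt{\ell/n}$ at every neighbour of $y$ in $\mathcal C$. Also, if $x\in A\cap\mathcal C$, then $Pf(x)\le f(x)$, so $f\le2df(x)$ at every neighbour of $x$ in $\mathcal C$.

It follows that $f\le\zeta:=C\sqrt{\ell/n}$ at all four vertices of any hook of $\mathcal H$ containing a trap. These hooks contribute at most $3\mathcal E(f\wedge\zeta)$. Testing the eigenvalue equation against $f\wedge\zeta$ gives
$$\mathcal E(f\wedge\zeta)\le\mathcal E(f,f\wedge\zeta)=\lambda\langle f,f\wedge\zeta\rangle\le\lambda\Big(\|f1_{U(A)^c}\|^2+\zeta\sqrt{2d|U(A)|}\Big).$$
This is $o(\lambda)$, by Lemma 7(a) and $\zeta^2r^d\le C\ell/r^2$.

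*Step 4: proof of (7.1).* The sum $\sum_{\mathcal S}\beta_z$ has mean at least $c_0\delta$ and variance at most $C\delta r^{-d}=o(\delta^2)$. The sum $\sum_{\mathcal S}\alpha_z$ has mean $o(\delta\lambda)$. So with probability $1-o(1)$ over $\mathcal S$,
$$\sum_{\mathcal S}\beta_z\ge c_0\delta/2,\qquad\sum_{\mathcal S}\alpha_z\le c_0\delta\lambda/4 .$$
In that case (7.2) gives $\lambda'(A)\le(1-c\delta)\lambda$, and hence
$$\rho'(A)^n\ge e^{c\delta r^d}\rho(A)^n .$$
By Fubini's theorem, with probability at least $1/2$ over $\mathcal S$, this inequality holds on a set of $\pi$-measure at least $1/2$. For such $\mathcal S$,
$$H_0(\omega')-H_0(\omega)\ge c\delta r^d-\log2\ge\gamma,$$
because $\delta r^d\ge cr^{d/2}\ell^{-d/2}$. This proves (7.1).

*Step 5: change of measure.* Let $\omega$ have law $\mathbb Q$, and let $\mathbb Q'$ be the law of $\omega'$. Condition on all edges that are not switches. This determines the hooks. The switches of the hooks in $D_0$ are then independent, with parameter $p$ under $\mathbb Q$ and $p'=p+(1-p)\delta$ under $\mathbb Q'$. All other switches have the same law under both measures. Thus
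$$\int\Big(\frac{d\mathbb Q'}{d\mathbb Q}\Big)^kd\mathbb Q\le\Big(p\,(p'/p)^k+(1-p)(1-\delta)^k\Big)^{|D_0|}\le(1+C_k\delta^2)^{|D_0|}\le e^{C_k}.$$
By (7.1) and Hölder's inequality,
$$\tfrac12\,\mathbb Q(\{H_0\ge t\}\cap\mathcal G_n)\le\mathbb Q'(H_0\ge t+\gamma)\le C_k\,\mathbb Q(H_0\ge t+\gamma)^{1-1/k}.\qquad∎$$

Now let $d\ge3$, and fix $\varepsilon$ with $0<3\varepsilon<\xi-\frac1{d+2}$. Put $N=(n^\xi/r)^d$, and let $q$ be either of the two numbers $n^{\pm2d\varepsilon}/N$. Both tend to zero polynomially.

Let $t$ be the largest number with $\mathbb Q(H_0\ge t)\ge q$. It exists because $H_0$ takes finitely many values and is finite on $\mathcal G_n$. Since $k$ is arbitrary in Proposition 16,
$$\mathbb Q(H_0>t)\le q,\qquad\mathbb Q(H_0\ge t+\gamma)\ge q\,n^{-o(1)}.\tag{7.3}$$

There are $Nn^{-d\varepsilon-o(1)}$ points $y$ with $D_y\subset\Lambda(n^{\xi-\varepsilon})$ that lie at distance at least $5r\ell$ from each other and from $0$. The corresponding variables $H_y$ and the event $\{0\in\mathcal C^\ell\}$ are independent. Suppose one of these variables is at least $t+\gamma$. Then on $\mathcal G_n\cap\{0\in\mathcal C^\ell\}$, Lemma 6(b) gives
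$$\log Z_n\ge t+\gamma-Cn^{\xi-\varepsilon}\ge t+\gamma/2 .$$
Consequently,
$$\mathbb Q_0(\log Z_n\ge t+\gamma/2)\ge1-\exp\big(-qNn^{-d\varepsilon-o(1)}\big)-\theta^{-1}\mathbb Q(\mathcal G_n^c).\tag{7.4}$$

**Proof of Theorem 2(b).** Take $q=n^{2d\varepsilon}/N$. Then the probability in (7.4) tends to one. The set $\Gamma^-=\Gamma\cap\Lambda(2n^{\xi-3\varepsilon})$ has at most $CNn^{-3d\varepsilon}$ points. By (7.3), with $\mathbb Q_0$-probability tending to one, $H_x\le t$ for all $x\in\Gamma^-$. On these two events, (4.1) gives
$$\sum_{x\in\Gamma^-}\mathbf P_n(\mathcal L_x)\le n^Ce^{-\gamma/2}\to0 .$$
By (5.6), with $\mathbf P_n$-probability tending to one, $\mathcal L_x$ therefore holds for some $x\in\Gamma\setminus\Gamma^-$. Then $Y_n\in D_x$, so $|Y_n|\ge n^{\xi-3\varepsilon}$. As $\varepsilon$ is arbitrarily small, the result follows. ∎

**Proof of the lower bound in Theorem 3.** Take $q=n^{-2d\varepsilon}/N$. By (7.4),
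$$\mathbb Q_0(\log Z_n\ge t+\gamma/2)\ge n^{-3d\varepsilon-o(1)}.$$
The set $\Gamma^+=\Gamma\cap\Lambda(2n^{\xi+\varepsilon})$ has at most $CNn^{d\varepsilon}$ points. By (7.3), with $\mathbb Q_0$-probability tending to one, $H_x\le t$ for all $x\in\Gamma^+$.

On $\mathcal L_x$ the walk visits $D_x$. So (5.6) and Theorem 2(a) show that $\mathbf P_n(\bigcup_{x\in\Gamma^+}\mathcal L_x)\to1$ almost surely. By (4.1),
$$\mathbb Q_0(\log Z_n\le t+C\log n)\to1 .$$
Comparing two independent copies of $\log Z_n$ gives
$$\operatorname{Var}_{\mathbb Q_0}(\log Z_n)\ge c\gamma^2n^{-3d\varepsilon-o(1)}=n^{2\xi-3d\varepsilon-o(1)}.$$
Let $\varepsilon\to0$. ∎

## 8. The averaged partition function

**Proof of Proposition 4.** For the lower bound, let $k=\lceil n^{1/3}\rceil$. Require that:

- the segment from $0$ to $k\mathbf e_1$ is open;
- all other edges at $0,\mathbf e_1,\dots,(k-1)\mathbf e_1$ are closed;
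- $k\mathbf e_1$ is joined to infinity in $\{x_1\ge k\}$.

By (P1) this event has probability at least $e^{-Ck}$. On it, the walk avoids $k\mathbf e_1$ for $n$ steps with probability at least $\cos^n(\pi/2k)$, as the eigenfunction $j\mapsto\cos(\pi j/2k)$ shows. Hence $Z_n\ge e^{-\nu k-Cn/k^2}$ on this event, which gives the lower bound.

The upper bound holds whenever the cluster $\mathcal C$ of $0$ is infinite. Let $A\subset\mathcal C$ have at most $k$ sites. Each of its sites is joined to $\mathcal C\setminus A$ by an open path of length at most $k$. So for $f$ supported in $A$,
$$\|f\|^2\le2dk\max f^2\le2dk^2\,\mathcal E(f).$$
There are at most $C^k$ connected sets of at most $k$ sites containing $0$. Therefore
$$Z_n\le e^{-\nu k}+C^k\sqrt{2dk}\;e^{-n/(2dk^2)}.$$
Take $k=\lfloor\eta n^{1/3}\rfloor$ with $\eta>0$ small and fixed. ∎

## 9. Remaining questions

We have not identified the $n^{o(1)}$ factors, and Theorem 2(b) is proved in probability rather than almost surely. In dimension two, the radius of the ball and the fluctuations of the free energy are expected to have the same order. Our estimates do not decide whether $|Y_n|/r$ is tight there.
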